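\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\tV}{\mathsf{V}}

\begin{document}

\title[Rationally smooth symmetric orbit closures]{A classification of
rationally smooth symmetric orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a connected symmetric subgroup of a complex reductive group
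$G$. We classify the smooth and the rationally smooth $K$-orbit
closures in the flag variety whenever $K$ has the same rank as $G$,
and for all orthogonal pairs. Each is a homogeneous fibre bundle over
a closed orbit, and the fibre is a product of flag varieties and
members of a short explicit list.

For simply laced groups of equal rank the list is empty, and the proof
is type independent. Thus, the rationally smooth orbit closures are
precisely the preimages of closed orbits in partial flag varieties. As
a consequence, an irreducible Harish-Chandra module with trivial
infinitesimal character for such a group is unitary if and only if its
local system is trivial and its support is rationally smooth.
\end{abstract}

\maketitle

\section{Introduction}
Fix a connected complex reductive group $G$ and an involution $\theta$
of $G$, and write $K$ for the identity component of $G^\theta$. There
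are finitely many $K$-orbits in the flag variety $X$ of $G$. By work of
Lusztig and Vogan \cite{LV}, the singularities of their closures
determine the irreducible characters of the real form attached to
$\theta$. The first question about these singularities is for which
orbit closures they are absent.

One kind of answer is a test. Springer \cite{springer} and Brion
\cite{brion} found necessary conditions for rational smoothness in
terms of degrees in a graph. Hultman \cite{hultman} proved a necessary
and sufficient condition of this kind when the orbits are indexed by
twisted identities, extending the Carrell-Peterson criterion \cite{CP}
for Schubert varieties. Another kind of answer is a list of the
varieties themselves. For Schubert varieties in finite type such a
list exists: the rationally smooth ones are iterated fibre bundles
with known fibres, by work of Ryan \cite{ryan}, Billey and Postnikov
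\cite{BP}, Richmond and Slofstra \cite{RiS} and others.

This article provides a list for symmetric orbit closures. Our main
result, Theorem \ref{th:main}, applies to every inner involution and
to the outer involutions of type $D$. In particular, it covers all real
groups with discrete series, and all involutions of simple groups of
types other than $A_n$ and $E_6$. It says that a rationally smooth orbit
closure is induced from a $\theta$-stable parabolic subgroup, and that
the fibre is a product whose factors are flag varieties, members of
seven classical families, or among six sporadic varieties in types
$F_4$ and $G_2$.

If $G$ is simply laced and $\theta$ is inner, only flag varieties
occur (Theorem \ref{th:ADE}). In this case, rational smoothness turns
out to be a geometric characterisation of unitarity (Corollary
\ref{co:unitary}).

The closest earlier work concerns classical groups and proceeds by
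pattern avoidance. Theorem \ref{th:ADE} is due to McGovern \cite{Upq}
for $\mathrm{U}(p,q)$, and to McGovern and Trapa \cite{MT} for
$\Sp(p,q)$ and $\SO^*(2n)$. McGovern's survey \cite{survey} gives
pattern criteria for classical pairs, with the disconnected group
$\mathrm{O}_p\times\mathrm{O}_q$ in the orthogonal case, so the
classical part of our classification overlaps with it. We use none of
these results. The new features are the common structure theorem, the
uniform treatment of simply laced groups, and the classification for
the ten noncompact exceptional real forms of equal rank.

The proof needs no parametrisation of the orbits beyond rank two.
Fixed loci of tori in a rationally smooth variety are rationally
smooth. The loci of rank two therefore dictate how the set of edges at
a torus fixed point changes when we move to a neighbouring one, and
following these changes around short cycles leaves very few
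possibilities. Restriction to torus fixed loci is the method of
\cite{brion}; for Schubert varieties, compare Billey and Braden
\cite{BB} and Carrell and Kuttler \cite{CK}.

\begin{remark}{\em
The pairs with $G$ simple that we do not treat are $A\,I$, $A\,II$,
$E\,I$ and $E\,IV$. Pattern criteria for the first two are given in
\cite{On,SUstar}. Each of the other two is a finite problem, and
$E\,IV$ is within the scope of \cite{hultman}.
}\end{remark}

The classification is stated in Section \ref{se:list}, where we also
check that the listed varieties are rationally smooth. Sections
\ref{se:graph} and \ref{se:two} develop the tools. The converse is
proved for simply laced inner pairs in Section \ref{se:ADE}, for the
remaining inner pairs in Section \ref{se:BCFG} and for outer
involutions of type $D$ in Section \ref{se:outer}.

\section{The classification}\label{se:list}
By an {\em orbit closure} we mean an irreducible closed $K$-stable
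subvariety of $X$. The following is assumed throughout.

\begin{hypothesis}\label{hy}
On every minimal $\theta$-stable ideal of $[\g,\g]$, either $\theta$ is
inner, or the symmetric pair is
$(\mathfrak{so}_{2p+2q+2},\mathfrak{so}_{2p+1}\oplus\mathfrak{so}_{2q+1})$.
\end{hypothesis}

Let $S$ be a maximal torus of $K$. The nonzero weights of $S$ in $\g$
form a root system $\Phi$. If $\theta$ is inner, this is the root
system of $G$, and for the outer pair above it is $B_{p+q}$. A root is
{\em complex} if its weight space has dimension two. Otherwise it is
{\em compact} or {\em noncompact}, according as $\theta$ acts on the
weight space by $1$ or $-1$; we call this its {\em parity}. A {\em
vertex} is an $S$-fixed point of $X$ whose Borel subgroup is
$\theta$-stable. Vertices correspond to positive systems in $\Phi$, and
every orbit closure contains one.

\subsection{Two constructions}
Let $P$ be a $\theta$-stable parabolic subgroup with $\theta$-stable
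Levi factor $L$. The flag variety of $L$ is a fibre of $X\to G/P$. If
$Y_L$ is an orbit closure in it, then
\[
Y=KY_L\cong K\times^{K\cap P}Y_L
\]
is an orbit closure in $X$, said to be {\em induced} from $Y_L$. It is
a locally trivial bundle over the closed orbit $K/(K\cap P)$, so it is
(rationally) smooth if and only if $Y_L$ is. Call $Y$ {\em primitive}
if it is not induced from any $P\neq G$. Hypothesis \ref{hy} is
inherited by $L$. Hence, every orbit closure is induced from a product
of primitive ones, with one factor for each minimal $\theta$-stable
ideal of the derived algebra of $L$.

For the second construction, let $\theta$ be inner and let $\beta$ be a
noncompact simple root at a vertex $x$. Let $P$ be the maximal
parabolic subgroup at $x$ which omits $\beta$, with Levi factor $L$ and
fundamental weight $\omega$. In the corresponding projective embedding,
$G/P$ contains the line joining the weight vectors $u$ and $u'$ of
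weights $\omega$ and $\omega-\beta$. Let $Z$ be the union of the
$K$-translates of this line, and let $Y(x,\beta)\subseteq X$ be the
preimage of $Z$.

\begin{lemma}\label{le:cones}
Let $Q,Q'\subseteq K$ be the stabilisers of $[u]$ and $[u']$. Then $Z$
is closed, and it is covered by two open sets which are locally trivial
bundles over $K/Q$ and $K/Q'$. Their fibres are the affine cones over
$Q[u']$ and $Q'[u]$, respectively.
\end{lemma}
\begin{proof}
The vertices $x$ and $s_\beta x$ have the same positive compact roots.
Thus, $Q\cap Q'$ is parabolic, and $Z$ is closed. The vectors $u$ and
$u'$ lie in different eigenspaces of an element which induces $\theta$,
and both eigenspaces are $K$-stable. Projection to the first is an
equivariant map $Z\setminus K[u']\to K/Q$. Its fibre over $[u]$ consists
of the points $[u+v]$ with $v$ in the cone over $Q[u']$. The other
projection is analogous.
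\end{proof}

Observe that $Q[u']$ is the orbit of a highest weight line for $K\cap
L$. Its tangent directions are the compact roots of $L$ that are not
orthogonal to $\beta$. The same recipe at $s_\beta x$ gives $Q'[u]$.

\subsection{The list}
In classical types, a point of $X$ is an isotropic flag $V_1\subset
V_2\subset\cdots$, and we describe orbit closures by conditions on it.
A star marks the singular varieties.

\medskip\noindent
{\em The pair $(\Sp_{2n},\GL_n)$}, where $n\ge2$ and $\C^{2n}=U\oplus U^*$.
\begin{itemize}
\item[(Ca)] $\xi(u)=0$ whenever $u+\xi\in V_1$.
\item[(Cb)] For $p+q=n$ with $p,q\ge1$: $V_{n-1}$ lies in a Lagrangian
which meets $U$ and $U^*$ in dimensions $p$ and $q$.
\item[(Cc)$^*$] For $p+q=n-1$ with $p,q\ge0$: $\dim V_n\cap U\ge p$ and
$\dim V_n\cap U^*\ge q$.
\end{itemize}

\medskip\noindent
{\em The pair $(\SO(E),\SO(E_+)\times\SO(E_-))$}, where $E=E_+\oplus
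E_-$ and $\dim E_-=2q+1\ge3$. If both summands have odd dimension,
their roles may be exchanged.
\begin{itemize}
\item[(Oa)] For $q<k<\frac12\dim E$: $\dim V_k\cap E_-=q$.
\item[(Ob)$^*$] For $\dim E_+=2$, an isotropic line $\ell\subset E_+$ and
$1\le k\le q$: $V_k\perp\ell$.
\item[(Oc)$^*$] For $\dim E_+=2p+1\ge3$: the projection of $V_1$ to $E_+$
is isotropic.
\item[(Od)] For $\dim E_+=2p+1\ge3$, $0\le j<p+q$ and $\epsilon=\pm$:
$V^\epsilon$ meets $E_+$ and $E_-$ in dimensions $p$ and $q$, and $V_j$
lies in the sum of the two intersections. Here, $V^\pm$ are the two
maximal isotropic subspaces containing $V_{p+q}$.
\end{itemize}

\medskip\noindent
{\em The pair $(F_4,\Sp_6\cdot\SL_2)$}, with long simple roots
$\alpha_1,\alpha_2$ and short ones $\alpha_3,\alpha_4$. A point of $X$
determines a flag consisting of a point, a line and a plane in the
closed $G$-orbit $G/P_1\subset\PP(\g)$. Let $\OO\subset G/P_1$ be the
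closed $K$-orbit in $\PP(\mathfrak{sp}_6)$, a Veronese image of $\PP^5$.
\begin{itemize}
\item[(Fa)] The line meets $\OO$.
\item[(Fb)] The plane meets $\OO$.
\item[(Fc)] $Y(x,\alpha_3)$, the noncompact simple roots at $x$ being
$\alpha_2,\alpha_3$.
\item[(Fd)$^*$] $Y(x,\alpha_2)$, the noncompact simple roots at $x$ being
$\alpha_1,\alpha_2$.
\end{itemize}

\medskip\noindent
{\em The pair $(G_2,\SO_4)$.}
\begin{itemize}
\item[(Ga)] $Y(x,\beta)$ with $\beta$ short.
\item[(Gb)$^*$] $Y(x,\beta)$ with $\beta$ long.
\end{itemize}

\begin{proposition}\label{pr:exist}
All listed varieties are rationally smooth. They are singular precisely
in the starred cases.
\end{proposition}
\begin{proof}
The varieties (Cb), (Cc) and (Ob) are also of the form $Y(x,\beta)$,
with $G/P$ the Grassmannian of $V_{n-1}$, $V_n$ and $V_k$,
respectively. The cones in Lemma \ref{le:cones} have the following
bases, where $v_r$ is the Veronese map of degree $r$.
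\[
\begin{array}{ll|ll}
\text{(Cb)}&\PP^{p-1},\ \PP^{q-1}&\text{(Cc)}&v_2(\PP^p),\ v_2(\PP^q)\\
\text{(Fc)}&\PP^1,\ \text{point}&\text{(Fd)}&v_2(\PP^2),\ \PP^1\\
\text{(Ga)}&\PP^1,\ \text{point}&\text{(Gb)}&v_3(\PP^1),\ \text{point}\\
&&\text{(Ob)}&\text{quadric of dimension }2(q-k)+1,\ \PP^{k-1}
\end{array}
\]
Similarly, (Oc) is the preimage of the join of two odd dimensional
quadrics, and is locally the product of a smooth variety and a cone
over one of them. Each base has the rational cohomology of a projective
space, so its cone is rationally smooth by the Gysin sequence. The cone
is smooth exactly when the base is a linear space.

The variety (Ca) is the preimage of a smooth quadric. The maps that
record $V_k\cap E_-$ and $V^\epsilon$ make (Oa) and (Od) homogeneous
bundles whose fibres are iterated bundles of flag varieties. Finally,
the $\theta$-fixed points of $G/P_1$ form closed $K$-orbits, so
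$G/P_1\cap\PP(\mathfrak{sp}_6)=\OO$. Since $\OO$ contains no line, a
linear subspace of $G/P_1$ meets $\PP(\mathfrak{sp}_6)$ in at most one
point. Recording this point describes (Fa) and (Fb) as bundles of the
same kind.
\end{proof}

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hy}. An orbit closure is rationally smooth if
and only if it is induced from a product in which every factor is a
full flag variety or belongs to the list. Such an induced variety is
smooth if and only if no factor is starred.
\end{theorem}

It remains to show that if $[\g,\g]$ is a minimal $\theta$-stable
ideal, then every primitive rationally smooth $Y\neq X$ is on the list.
First we note a consequence.

\begin{corollary}
The Poincar\'e polynomial of a rationally smooth orbit closure is a
product of cyclotomic polynomials.
\end{corollary}
\begin{proof}
The cohomology is pure, so we may compute the virtual Poincar\'e
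polynomial $p$, which is multiplicative in locally trivial bundles. The
claim holds for flag varieties. Let $t$ have degree two and put
$[a]=1+\dots+t^{a-1}$. If the bases in Lemma \ref{le:cones} have
polynomials $[a]$ and $[b]$, then
\[
\frac{p(Z)}{p(K/(Q\cap Q'))}=\frac1{[a]}+\frac1{[b]}+t-1=\frac{[a+b]}{[a][b]}.
\]
The same computation applies to the join in (Oc).
\end{proof}

\section{Edges at a vertex}\label{se:graph}
{\em From now on, $Y$ is a rationally smooth orbit closure.} We rely on
the following facts from \cite[\S1]{brion}. Suppose $S$ acts on a
variety $Z$ with an attractive fixed point $z$. Then
\begin{equation}\label{eq:brion}
\dim_zZ\le\sum_{S'}\dim_zZ^{S'},
\end{equation}
where $S'$ runs over the subtori of codimension one. If $Z$ is
rationally smooth, then equality holds, and the fixed locus of every
subtorus is rationally smooth. Vertices, and their images in partial
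flag varieties, are attractive.

Let $\Pi$ be a subspace spanned by roots, and $S_\Pi$ the largest
subtorus on which they are trivial. For $x\in Y^S$, denote by
$X_\Pi(x)$ and $Y_\Pi(x)$ the connected components through $x$ of the
fixed loci of $S_\Pi$ in $X$ and $Y$. The former is the flag variety of
the centraliser of $S_\Pi$. The latter is connected and rationally
smooth, hence irreducible. It is therefore a rationally smooth orbit
closure for the centraliser.

If $\Pi$ is spanned by a single root $\alpha$, we write $X_\alpha(x)$.
For compact $\alpha$, this is a projective line inside $Kx$. For
noncompact $\alpha$, it is a projective line joining $x$ and $s_\alpha
x$, on which $S$ has a dense orbit. For complex $\alpha$, it is
$\PP^1\times\PP^1$; its orbits are the diagonal, which contains the
vertices, and its complement.

\begin{definition}
For a vertex $x\in Y$, let $N(x)$ be the set of noncompact or complex
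roots $\alpha$, taken up to sign, such that $X_\alpha(x)\subseteq Y$.
To {\em cross} a noncompact root $\beta\in N(x)$ is to pass from $x$ to
the vertex $s_\beta x\in Y$.
\end{definition}

We write $N$ when the vertex is understood. If $w$ is in the Weyl group
$W_K$ of $K$, then $N(wx)=wN(x)$. With $d_K$ denoting the dimension of
a closed orbit, equality in \eqref{eq:brion} reads
\begin{equation}\label{eq:dim}
\dim Y=d_K+|N(x)|.
\end{equation}
Hence, a rationally smooth orbit closure contained in $Y$ and having
the same set $N(x)$ equals $Y$. Also, $Y_\Pi(x)=X_\Pi(x)$ if $N(x)$
contains all roots in $\Pi$ that are not compact.

For a simple reflection $s$ of $G$, let $\pi_s$ be the corresponding
$\PP^1$-fibration of $X$. We call $\pi_s^{-1}\pi_s(Y)$ the {\em
$s$-saturation} of $Y$. Every orbit closure arises from a closed orbit
by saturations, each raising the dimension by one \cite[Theorem
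4.6]{RS}. A {\em plane} is a subspace spanned by two independent roots.

\begin{lemma}\label{le:simple}
If $N(x)\cap\Pi=\{\beta\}$, then $\beta$ is, up to sign, a simple root
of $\Phi\cap\Pi$ at $x$.
\end{lemma}
\begin{proof}
We may assume $Y=Y_\Pi(x)$. By \eqref{eq:dim}, $Y$ is the
$s$-saturation of a closed orbit, so $\pi_s(Y)$ is a single orbit of
dimension $d_K$. The fibre through $x$ thus lies in $Y$ but not in
$Kx$. Its root is simple and belongs to $N(x)$.
\end{proof}

\begin{proposition}\label{pr:span}
If $Y$ is primitive, then $N(x)$ spans the same space as $\Phi$, for
every vertex $x\in Y$.
\end{proposition}
\begin{proof}
Let $\Pi$ be the span of $N(x)$, and let $R$ be the set of positive
roots outside $\Pi$. Take $\beta\in N(x)$ and $\gamma\in R$. By Lemma
\ref{le:simple}, $\beta$ is simple in the plane they span, so
$s_\beta\gamma\in R$. The sum of the roots in $R$ is therefore
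orthogonal to $\Pi$. It follows that $\langle\rho,\alpha^\vee\rangle=1$
for every simple root $\alpha$ of $\Phi\cap\Pi$, where $\rho$ is the
half sum of the positive roots of $\Phi$. Thus, $\Pi$ is spanned by
simple roots of $\Phi$, and it defines a $\theta$-stable parabolic
subgroup. The variety induced from $Y_\Pi(x)$ lies in $Y$ and has
dimension $d_K+|N(x)|$, so it equals $Y$.
\end{proof}

\begin{lemma}\label{le:saturated}
Let $\alpha$ be simple at a vertex $x$, with $X_\alpha(x)\subseteq Y$.
Let $s$ be such that the fibre of $\pi_s$ through $x$ lies in
$X_\alpha(x)$. Either of the following implies that $Y$ is
$s$-saturated:
\begin{itemize}
\item[(i)] The root $\alpha$ is not complex, and $N(s_\alpha x)=N(x)$.
\item[(ii)] $Y_\Pi(x)$ is $s$-saturated for every plane $\Pi\ni\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x'$ be the other fixed point in the fibre. For a root
$\gamma\neq\pm\alpha$, either assumption gives $\dim Y_\gamma(x')=\dim
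Y_\gamma(x)$. By Borel's fixed point theorem, the fixed locus of
$S_\gamma$ in $\pi_s(Y)$ is the image of that in $Y$. Near $\pi_s(x)$,
it is thus the image of $Y_\gamma(x)\cup Y_\gamma(x')$. For
$\gamma=\alpha$, the dimension drops by one under $\pi_s$. Now
\eqref{eq:brion} yields $\dim\pi_s(Y)<\dim Y$.
\end{proof}

\section{Rank two}\label{se:two}
In this section, $\theta$ is inner and $\Phi$ has no component of type
$G_2$. When we cross $\beta$, the fate of another root is decided inside
$Y_\Pi(x)$, where $\Pi$ is the plane spanned by the two roots.

Suppose $\Pi$ has at most two noncompact positive roots. Then $Y_\Pi(x)$
is a closed orbit, a saturation of one, or all of $X_\Pi(x)$. In the
last case we call the plane {\em full}. In none of the three cases does
a crossing within $\Pi$ change $N\cap\Pi$.

The only other possibility is the pair $(\Sp_4,\GL_2)$. Its noncompact
roots are the long roots $\lambda,\lambda'$ and the short root
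$\mu=(\lambda+\lambda')/2$, up to sign. There are four closed orbits
and three saturations of them. Hence, there are at most three divisors,
and these are (Ca) and the two varieties (Cc). Testing which curves
$X_\alpha(x)$ satisfy their defining conditions gives the following.
\begin{itemize}
\item {\em Type $\tQ$}, the divisor (Ca). At every vertex, $N\cap\Pi$
consists of $\mu$ and the simple long root.
\item {\em Type $\tV$}, a divisor (Cc). Where $\lambda$ and $\lambda'$
have the same sign, $N\cap\Pi=\{\lambda,\lambda'\}$; such a vertex is
called an {\em apex} of the plane. Crossing $\lambda$ from an apex gives
$\{\lambda,\mu\}$, and a subsequent crossing of $\mu$ changes nothing.
\end{itemize}
We summarise:

\begin{lemma}\label{le:rules}
Crossing a root $\beta\in N(x)$ changes $N$ only as follows.
\begin{itemize}
\item[(i)] If $\beta$ is short, the two long roots are exchanged in each
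plane of type $\tQ$ through $\beta$.
\item[(ii)] If $\beta$ is long, the other two noncompact roots are
exchanged in each plane of type $\tV$ through $\beta$.
\end{itemize}
\end{lemma}

Let $\beta,\delta\in N(x)$ be distinct, nonorthogonal and of equal
length. We may then cross $\beta,\delta,\beta$ in turn, and we call this
a {\em triangle}. It ends at $s_\gamma x$, where $\gamma=s_\beta\delta$
is compact. Hence, the triangle transforms $N(x)$ into $s_\gamma N(x)$.

\begin{lemma}\label{le:levi}
Let $\Psi$ be the system of all roots of a given length. Suppose
$N\cap\Psi$ is never changed by crossing a root in $\Psi$. Let $\Psi_x$
be the root system generated by $N(x)\cap\Psi$. Then $\Psi_x$ is
generated by simple roots of $\Psi$ at $x$, and $N(x)\cap\Psi$ is the set
of all its noncompact roots.
\end{lemma}
\begin{proof}
Put $M=N(x)\cap\Psi$, and let $W'$ be the Weyl group of $\Psi_x$. All
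vertices in $W'x$ are reached by crossings, and $N\cap\Psi=M$ at each of
them. Thus, $W'\cap W_K$ preserves $M$. Let $C$ be the set of compact
roots in $\Psi_x$, and let $\beta\in M$. If $\delta\in M$ is neither
parallel nor orthogonal to $\beta$, then $s_\beta\delta\in C$. If
$\gamma\in C$ is not orthogonal to $\beta$, then $s_\beta\gamma=\pm
s_\gamma\beta\in M$. Hence, $M\cup C$ is $W'$-stable and equals
$\Psi_x$.

If a positive root $\gamma\in\Psi\setminus\Psi_x$ is not orthogonal to
$\beta\in M$, the two span a plane of type $A_2$ which meets $N(x)$ only
in $\beta$. By Lemma \ref{le:simple}, $s_\beta\gamma$ is positive. As in
Proposition \ref{pr:span}, the simple roots of $\Psi_x$ are therefore
simple in $\Psi$.
\end{proof}

The lemma always applies to the short roots. It applies to the long
roots if there are no planes of type $\tV$.

\begin{remark}\label{re:arrange}{\em
Label the roots at each vertex by their expansions in the simple roots
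there. The labels of $\Psi_x$ are the same throughout $W'x$. Each
component of $\Psi_x$ meets $N$, and $W'$ is transitive on its roots.
Hence, by crossings within $\Psi_x$, we can {\em arrange} that the root
with any prescribed label in $\Psi_x$ lies in $N$.
}\end{remark}

\section{Simply laced groups and unitarity}\label{se:ADE}

\begin{theorem}\label{th:ADE}
Let $\theta$ be inner. Suppose each component of $\Phi$ either is simply
laced or has only compact long roots. For an orbit closure, the
following are equivalent:
\begin{itemize}
\item[(i)] It is rationally smooth.
\item[(ii)] It is smooth.
\item[(iii)] It is the preimage of a closed $K$-orbit in a partial flag
variety.
\end{itemize}
\end{theorem}
\begin{proof}
Only (i) $\Rightarrow$ (iii) needs proof. We may assume that $\Phi$ is
irreducible and $Y$ is primitive, and must show $Y=X$. Type $G_2$ does
not occur, since its nontrivial involution has noncompact long roots.
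All noncompact roots have the same length. Let $\Psi$ be the system of
roots of that length. By Lemma \ref{le:levi} and Proposition
\ref{pr:span}, $\Psi_x=\Psi$, so $N(x)$ contains every noncompact root.
Now apply \eqref{eq:dim}.
\end{proof}

Let $G$ be semisimple and simply connected. Localisation identifies the
irreducible $(\g,K)$-modules of trivial infinitesimal character with the
pairs consisting of a $K$-orbit and an irreducible equivariant local
system on it.

\begin{corollary}\label{co:unitary}
Under the assumptions of Theorem \ref{th:ADE}, such a module is unitary
if and only if the local system is trivial and the orbit has rationally
smooth closure.
\end{corollary}
\begin{proof}
The unitary modules with this infinitesimal character are exactly the
modules $A_{\mathfrak q}$ of \cite{VZ}, by Vogan \cite{vogan} and
Salamanca-Riba \cite{SR}. Here, $\mathfrak q$ is a $\theta$-stable
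parabolic subalgebra. The module $A_{\mathfrak q}$ corresponds to the
constant sheaf on the preimage of the closed orbit $K\cdot\mathfrak q$;
see for instance \cite[\S3]{CNT}.
\end{proof}

For highest weight modules, a connection between unitarity and
smoothness of Schubert varieties is studied in \cite{BEHJ}.

\section{Two root lengths}\label{se:BCFG}
Now let $\theta$ be inner and let $\Phi$ be irreducible with two root
lengths and a noncompact long root. We assume that $Y$ is primitive,
and refer to Proposition \ref{pr:span} by saying that $N$ {\em spans}.

A vertex is represented by a vector $v$ in its chamber. In classical
types, an index $a$ is {\em outer} to $b$, and $b$ is {\em inner} to
$a$, if $|v_a|>|v_b|$. Positions are numbered from the outermost index
inwards. The plane $(a,b)$ is the span of $e_a$ and $e_b$.

\subsection{Type $C$}\label{ss:C}
The noncompact roots are $\lambda_a=2e_a$ and $\mu_{ab}=e_a+e_b$. The
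root $\mu_{ab}$ is simple in the plane $(a,b)$ exactly when $v_av_b<0$.
By Section \ref{se:two}, we may assume $n\ge3$. Let $\Gamma$ be the
graph on the indices whose edges are the $\mu_{ab}\in N(x)$.

Every component of $\Gamma$ contains an index $a$ with $\lambda_a\in
N(x)$. Indeed, otherwise all its edges would join indices of opposite
signs, by Lemma \ref{le:simple}, and $N(x)$ would not span.

\medskip
{\sf Case 1.} Suppose there is no plane of type $\tV$ at any vertex.
Then $\Gamma$ is connected, since two components would produce an apex.
Moreover, no crossing changes $\Gamma$.

If $\Gamma$ is not bipartite, its edges span, so it is complete by Lemma
\ref{le:levi}. By crossings we can make all $v_a$ positive. Indeed, two
negative coordinates are changed by crossing a short root. If $v_c$ is
the only one, then either $\lambda_c\in N$, or some plane $(a,c)$ has
type $\tQ$ and we cross $\mu_{ac}$ and then $\lambda_c$. Once all
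coordinates are positive, every plane $(a,b)$ is full or of type $\tQ$.
So $N$ contains all $\lambda_a$, except possibly the outermost one. If
$Y\neq X$, Lemma \ref{le:saturated} shows that $Y$ is the preimage of a
$K$-stable divisor in $\PP^{2n-1}$. This is (Ca).

If $\Gamma$ is bipartite, let $\varepsilon_a=\pm1$ record its two parts.
By Lemma \ref{le:levi}, $\Gamma$ is complete bipartite, and one of
$\pm\sum\varepsilon_ae_a$ is dominant for the system of short roots.
Thus, $\varepsilon_av_a$ has the same sign for all $a$ except possibly
the innermost index. This persists after any crossing. Since $n\ge3$,
the only long root in $N$ is the innermost one. Crossing it if
necessary, we make all $\varepsilon_av_a$ have the same sign. Then $Y$
contains the whole fibre through $x$ over the Lagrangian Grassmannian,
hence the preimage of a closed orbit there. By Lemma
\ref{le:saturated}, it contains the saturation for the long simple
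root. This is (Cb), and \eqref{eq:dim} gives equality.

\medskip
{\sf Case 2.} Suppose $x$ is an apex of $(a,b)$. Exchanging $U$ and
$U^*$ if necessary, assume $v_a,v_b>0$.

\begin{lemma}\label{le:C}
If $\mu_{ac}\in N(x)$, then $v_c<0$, $\mu_{bc}\in N(x)$ and
$\lambda_c\notin N(x)$. The plane $(a,c)$ has type $\tV$, and crossing
$\mu_{ac}$ leads to an apex of $(a,b)$.
\end{lemma}
\begin{proof}
Let $x_1$ and $x'$ be obtained from $x$ by crossing $\mu_{ac}$ and
$\lambda_b$, respectively. These two crossings commute. The root
$\mu_{ab}$ is absent at $x_1$, but present at $x'$ and therefore after
both crossings. So $x_1$ is an apex of $(a,b)$. Its $a$th coordinate is
$-v_c$, whence $v_c<0$. As $\lambda_a$ is present at both $x$ and $x_1$,
the plane $(a,c)$ is full or of type $\tV$.

Follow the triangle $\mu_{ac},\mu_{ab},\mu_{ac}$ from $x'$. At the middle
step, the plane $(a,b)$ has type $\tV$, so $\lambda_b$ survives. The
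triangle acts by the transposition of $b$ and $c$, so
$\lambda_b,\lambda_c\in N(x')$. Crossing $\lambda_b$ again gives
$\mu_{bc}\in N(x)$.

If $\lambda_c\in N(x)$, the planes $(a,c)$ and $(b,c)$ are both full.
Crossing $\lambda_c$ then gives an apex of $(a,b)$ with $\mu_{ac}\in N$
and $v_c>0$, which we have excluded.
\end{proof}

Let $A=\{c\mid\lambda_c\in N(x)\}$. By the lemma, $x$ is an apex for
every pair in $A$, and all members of $A$ have the same set $B$ of
neighbours in $\Gamma$. The coordinates are positive on $A$ and negative
on $B$. Suppose $d\notin A$ is adjacent to $c\in B$. The triangle
$\mu_{dc},\mu_{ac},\mu_{dc}$ passes only through apexes of $(a,b)$, and
it transposes $a$ and $d$. This gives the contradiction $\lambda_d\in
N(x)$. Thus, $A\cup B$ is a union of components of $\Gamma$, and so it
contains all indices.

By Lemma \ref{le:saturated}, $Y$ is saturated for all short simple
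roots. It contains $X_{\lambda_a}(x)$, hence the variety (Cc) with
$p=|A|-1$ and $q=|B|$. The sets $N(x)$ agree, so $Y$ is this variety.

\subsection{Type $B$}\label{ss:B}
Let $\dim E_+=2p$ and $\dim E_-=2q+1$, where $p,q\ge1$ and $n=p+q$. Let
$A$ and $B$ index the weights of $E_+$ and $E_-$. The noncompact roots
are $e_a$ and $e_a\pm e_b$, for $a\in A$ and $b\in B$. Choose the signs
of the $e_i$ so that $v$ has positive coordinates. In the plane $(a,b)$,
the simple long root is the difference. At an apex, $a$ is outer to
$b$.

\medskip
{\sf Case 1.} Suppose there is no plane of type $\tV$. Then crossing a
long root does not change $N$. Apply Lemma \ref{le:levi} to the long
roots. If $\Psi_x$ contains the sum of the two innermost $e_i$, we may
arrange that this sum is in $N$. Its plane is then full, so $\Psi_x$
contains the difference too. Thus, $\Psi_x$ divides the positions into
consecutive {\em blocks}, all of type $A$ except that the innermost one
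may have type $D$. A block with more than one element meets both $A$
and $B$. Since $N$ spans, every block of type $A$ contains an $a$ with
$e_a\in N$.

By Lemma \ref{le:simple}, no $b\in B$ lies in a block inner to the block
of such an $a$. Hence, the outermost block contains $B$, and the other
blocks are singletons. If it has type $D$, all planes are full and
$Y=X$. Otherwise, it has size $k>q$. The permutations of its elements in
$A$ lie in $W'\cap W_K$, so they preserve $N$. Thus, $N$ contains every
$e_a$.

Lemma \ref{le:saturated} now applies to all simple roots except the
$k$th. Hence, $Y$ is defined by a condition on $V_k$. For $a$ in the
outermost block, a general point of $X_{e_a}(x)$ has $\dim V_k\cap
E_-=q$, and $V_k$ is not $\theta$-stable. Such subspaces form a single
$K$-orbit. So $Y$ contains (Oa), and equality follows from
\eqref{eq:dim}.

\medskip
{\sf Case 2.} Suppose $x$ is an apex of $(a,b)$.

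\begin{lemma}\label{le:B}
The index $a$ is the innermost element of $A$. For $a'\in A\setminus\{a\}$,
none of $e_{a'}$ and $e_{a'}\pm e_b$ is in $N(x)$.
\end{lemma}
\begin{proof}
Suppose $a'$ is inner to $a$. We apply Lemma \ref{le:simple} in planes
of type $A_2$. The decomposition $e_a+e_b=(e_a-e_{a'})+(e_{a'}+e_b)$
gives $e_{a'}+e_b\in N$. One of
\[
e_a-e_b=(e_a-e_{a'})+(e_{a'}-e_b),\qquad e_a+e_b=(e_a+e_{a'})+(e_b-e_{a'})
\]
has positive summands and gives $e_{a'}-e_b\in N$. Crossing
$\delta=e_a-e_b$ affects none of the roots $e_{a'}$, $e_{a'}\pm e_b$,
and it makes $b$ outer to $a'$. The plane $(a',b)$ is then full, so all
three roots are in $N(x)$. They survive the triangle formed by
$e_{a'}-e_b$ and $\delta$, which transposes $a$ and $a'$. Hence $e_a\in
N(x)$, a contradiction.

So $a'$ is outer to $a$, and Lemma \ref{le:simple} in the plane $(a,a')$
excludes $e_{a'}$. Crossing one of $e_{a'}\pm e_b$ would give an apex
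of $(a,b)$ with $b$ outer to $a$, which is impossible.
\end{proof}

In particular, $N(x)$ has no short roots. Let $B'$ and $B''$ be the sets
of $c\in B$ for which $N(x)$ contains both, respectively exactly one, of
$e_a\pm e_c$. For $a'\neq a$, no root $e_{a'}\pm e_c$ with $c\in B'\cup
B''$ is in $N(x)$. For $c\in B'$, this is the lemma. For $c\in B''$, the
triangle formed by such a root and $e_a-e_c$ would retain $e_a\pm e_b$,
and so force $e_{a'}\pm e_b\in N(x)$.

Among the indices outside $\{a\}\cup B'\cup B''$, there is no apex, by
the lemma. So $N(x)$ contains only differences of such indices. Since it
spans, there are no such indices, and $p=1$. If $c\in B$ is inner to
$b\in B'$, then $e_a+e_b=(e_a+e_c)+(e_b-e_c)$ shows that $e_a+e_c\in N$,
so $c\in B'$. Thus, $\{a\}\cup B''$ fills the first $k$ positions for
some $k\le q$. Lemma \ref{le:saturated} applies to all simple roots
except the $k$th. As $Y$ contains $X_{e_a-e_b}(x)$, it contains (Ob), and
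the sets $N(x)$ agree.

\medskip
Primitivity was not used in Lemmata \ref{le:C} and \ref{le:B}. They may
therefore be applied to fixed loci of rank three in the next case.

\subsection{Type $F_4$}
For a suitable orthonormal basis $f_1,\dots,f_4$, the noncompact roots
are
\[
\lambda_i=2f_i,\qquad\eta_i=f_1+f_2+f_3+f_4-2f_i,\qquad\mu_{ij}=f_i+f_j.
\]
The planes with three noncompact roots contain
$\{\lambda_i,\lambda_j,\mu_{ij}\}$ or $\{\eta_k,\eta_l,\mu_{ij}\}$, where
$\{i,j,k,l\}=\{1,2,3,4\}$. The roles of the $\lambda_i$ and the $\eta_i$
are symmetric, and each pair $\lambda_i,\eta_j$ spans a plane of type
$A_2$.

\medskip
{\sf Case 1.} Suppose there is no plane of type $\tV$. We label the
roots as in Remark \ref{re:arrange}. The long and the short roots form
two systems of type $D_4$, with bases
\begin{gather*}
\alpha_1,\quad\alpha_2,\quad\alpha_2'=\alpha_2+2\alpha_3,\quad
\alpha_2''=\alpha_2+2\alpha_3+2\alpha_4,\\
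\alpha_4,\quad\nu_0=\alpha_3,\quad\nu_1=\alpha_2+\alpha_3,\quad
\nu_2=\alpha_1+\alpha_2+\alpha_3.
\end{gather*}
Lemma \ref{le:levi} singles out subsets $I_l$ and $I_s$ of these bases,
and $I_l\cup I_s$ spans. Crossing a long root fixes $N$. Crossing a short
root $\mu$ fixes the short part of $N$ and applies $s_\mu$ to the long
part. So all crossings preserve $I_l$, and short ones preserve $I_s$.

Since there are noncompact long roots, the $\nu_i$ never all have the
same parity. We use the following consequence of Section \ref{se:two}:
\begin{equation}\label{eq:Q}
\parbox{0.8\textwidth}{if $\mu\in N$ and $\gamma$ are orthogonal positive
short roots, $\gamma$ is compact and $\mu-\gamma$ is positive, then
$\mu-\gamma\in N$.}
\end{equation}
First, $\alpha_1\in I_l$. Otherwise $\nu_2\in I_s$, and after arranging
$\nu_2\in N$ we get a contradiction from \eqref{eq:Q} with $\gamma$ a
compact $\nu_j$. The same argument, with the highest short root in place
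of $\nu_2$, shows that $\alpha_2''\in I_l$ if $|I_s|=4$.

Suppose $I_l$ contains $\alpha_2'$ or $\alpha_2''$, and arrange that
root to be in $N$. A plane of type $B_2$ whose nonsimple long root is in
$N$ is full. Thus, $I_l\supseteq\{\alpha_1,\alpha_2,\alpha_2'\}$. For the
same reason, every noncompact $\nu_i$ is in $N$, before and after any
crossing. If $\alpha_2''\notin I_l$, then $\alpha_4\in I_s$, and we
arrange $\alpha_4\in N$. Crossing it reverses the parity of each $\nu_i$,
so $|I_s|=4$, a contradiction. Hence, $N$ contains all noncompact long
roots, and therefore all noncompact roots. That is, $Y=X$.

We are left with $I_l=\{\alpha_1\}$ or $I_l=\{\alpha_1,\alpha_2\}$. By
Remark \ref{re:arrange} and Lemma \ref{le:saturated}, $Y$ is saturated
for the roots in $I_l$. We have $\alpha_4\in I_s$, and
$J=\{i\mid\nu_i\in I_s\}$ has one or two elements. We claim that $J$ is
one of the two parity classes of the $\nu_i$. If
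$I_l=\{\alpha_1,\alpha_2\}$, this holds because the reflection in a
compact root $\nu_i-\nu_j$ is a product of long crossings, and so
preserves $N$. If $I_l=\{\alpha_1\}$, then $J=\{0,i\}$ for some $i>0$,
since $N$ spans. Arranging $\nu_i\in N$, we see from \eqref{eq:Q} that
$\nu_0$ is noncompact too. This proves the claim. After long crossings,
we may assume $J=\{0,1\}$ or $J=\{0\}$.

If $J=\{0,1\}$, then $\alpha_2$ and the highest root are compact, and
$N$ contains all noncompact roots spanned by
$\alpha_2,\alpha_3,\alpha_4$. Such roots exist, so the highest root
belongs to $\mathfrak{sp}_6$. Hence, $Y$ contains the preimage of $\OO$,
with codimension $|I_l|$. Its saturation for $I_l$ is (Fa) or (Fb), which
has the same dimension as $Y$.

If $J=\{0\}$, then $I_l=\{\alpha_1,\alpha_2\}$, with $\alpha_1$ compact
and $\alpha_2$ noncompact. Short crossings preserve these parities and
let us make $\alpha_4$ compact. Then
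$N=\{\alpha_2,\alpha_1+\alpha_2,\alpha_3,\alpha_3+\alpha_4\}$. By Lemma
\ref{le:saturated} and \eqref{eq:dim}, $Y$ is (Fc).

\medskip
{\sf Case 2.} Suppose $x$ is an apex for $\lambda_1,\lambda_2$. We may
assume $v_1,v_2>0$. The span of $f_1$, $f_2$ and $f_3+f_4$ has type
$B_3$, and Lemma \ref{le:B} gives
\begin{equation}\label{eq:apex}
\eta_1,\eta_2,\mu_{34}\notin N(x).
\end{equation}
The analogous statement holds at every apex. For $c=3,4$, Lemma
\ref{le:C} shows that $N(x)\cap\{\lambda_c,\mu_{1c},\mu_{2c}\}$ is
empty, $\{\lambda_c\}$ or $\{\mu_{1c},\mu_{2c}\}$.

Assume $\mu_{13},\mu_{23}\in N(x)$. Crossing $\lambda_1$ gives an apex
for $\lambda_1,\lambda_3$, so $\eta_3,\mu_{24}\notin N(x)$ by
\eqref{eq:apex}. Also $\lambda_4\notin N(x)$, since an apex for
$\lambda_1,\lambda_4$ would exclude $\mu_{23}$. As $N$ spans,
\[
N(x)=\{\lambda_1,\lambda_2,\mu_{13},\mu_{23},\eta_4\}.
\]
Follow the triangle $\eta_4,\lambda_1,\eta_4$. The first step leads to an
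apex for $\lambda_1,\lambda_2$, so by \eqref{eq:apex} it does not change
$N$. After the second and third steps, $N$ contains $\lambda_1$ and
$\lambda_3$. But the triangle acts by a reflection which exchanges
$\{\pm\lambda_i\}$ with $\{\pm\eta_i\}$, and $N(x)$ contains only one
$\eta_i$. This contradiction shows that $N(x)$ has no short roots.

Next, assume that all $\lambda_i$ are in $N(x)$. Then all $v_i$ are
positive, and no $\eta_i$ is in $N(x)$. Crossing $\lambda_1$ introduces
$\mu_{12}$, which must then be simple in the plane of $\eta_3,\eta_4$.
This says $|v_1-v_2|<|v_3-v_4|$. Crossing $\lambda_3$ instead gives the
opposite inequality, a contradiction.

If $\eta_3,\eta_4\in N(x)$, then $x$ is an apex for them, so
$\lambda_3,\lambda_4\notin N(x)$ and $N(x)$ does not span. Moreover,
$\lambda_c\in N(x)$ excludes $\eta_c$. After renumbering, we therefore
have
\[
N(x)=\{\lambda_1,\lambda_2,\lambda_3,\eta_4\},\qquad v_1>v_2>v_3>0.
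\]
Since $\eta_4$ is simple in the plane of $\eta_1,\eta_4$, we get
$v_4>v_1$, and so $\eta_4(v)<2v_1$. Thus, crossing $\eta_4$ keeps $v_1$
positive. It does not change $N$, so it keeps $v_2$ and $v_3$ positive
too. We may hence assume $\eta_4(v)<0$. The positive roots $-\eta_4$,
$\lambda_3$, $f_2-f_3$ and $f_1-f_2$ have the Cartan matrix of $F_4$, so
they are $\alpha_1,\dots,\alpha_4$. Lemma \ref{le:saturated} applies to
$\alpha_1,\alpha_3,\alpha_4$, and $Y$ is (Fd).

\subsection{Type $G_2$}
There are three closed orbits, of dimension two, with two saturations of
dimension three. None of these is primitive. Saturating again gives
(Ga) and (Gb). Consequently, there are at most two divisors, at most one
pulled back from each five dimensional variety $G/P$. We must exclude
them.

Embed $G/P$ using the fundamental representation of dimension $7$ or
$14$, whose extreme weights are the roots of one length. Let $D\subset
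G/P$ be the zero set of the $K$-invariant quadratic form $(u,\theta u)$.
The form is nonzero on the curve joining two opposite noncompact
extreme weights, so $D$ is the divisor in question. Consider a fixed
point whose weight $\omega$ is a compact root. The curve through it in a
direction $\gamma\neq\pm\omega$ involves no two opposite weights, so it
lies in $D$. The curve in direction $\omega$ lies in the $K$-orbit of the
point, hence in $D$. Thus, $D$ contains five such curves, and equality
fails in \eqref{eq:brion}.

\section{Outer involutions of type $D$}\label{se:outer}
Finally, let $\dim E_+=2p+1$, $\dim E_-=2q+1$ and $m=p+q$, and let $Y$ be
primitive. We keep the notation of Section \ref{ss:B}. The roots
$e_a\pm e_b$ are noncompact, and all short roots are complex. Two indices
are {\em opposite} if one is in $A$ and the other in $B$. Put
$M=\{i\mid e_i\in N\}$. By Lemma \ref{le:simple},
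\begin{equation}\label{eq:side}
\text{if $i\in M$ and $j$ is inner but not opposite to $i$, then $j\in M$.}
\end{equation}

The plane of two opposite indices gives the pair
$(\SO_6,\SO_3\times\SO_3)$, which is isogenous to $(\SL_4,\SO_4)$. There
are thirteen orbits: one for each involution in $S_4$, counted twice if
it is fixed point free \cite[\S10]{RS}. Two are closed, three are
saturations of closed orbits, and one is open. The other seven are on
our list, with the following sets $N$.
\[
\begin{array}{l|l}
\text{(Oa), two varieties}&\{e_a-e_b,\ e_a\}\text{ and }\{e_a-e_b,\ e_b\}\\
\text{(Od), }j=1,\ \epsilon=\pm&\{e_a-e_b,\text{ the inner short root}\}\\
\text{(Od), }j=0,\ \epsilon=\pm&\{e_a-e_b,\ e_a,\ e_b\}\\
\text{(Oc)}&\{e_a\pm e_b,\text{ the inner short root}\}
\end{array}
\]
Crossing $e_a\pm e_b$ changes $N$ only in the second and fourth rows,
where it exchanges $e_a$ and $e_b$. Thus, the proof of Lemma
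\ref{le:levi} applies to the long roots. A sum never occurs without the
difference, so we obtain blocks as in Section \ref{ss:B}. Every block of
type $A$ meets $M$. If opposite indices lie in different blocks, the
outer one is not in $M$. Hence, all blocks but the outermost are
singletons. Let $k$ be the size of the outermost block. If $k=1$, then
$M$ contains all indices, no two are opposite, and $Y=X$. So assume
$k\ge2$.

\medskip
{\sf Case 1.} The block has type $D$, so $k=m$. Every opposite pair gives
a full plane or (Oc). The set of positions occupied by $M$ is therefore
unchanged by crossings. Any position can be made opposite to the first,
so $M$ contains all positions except possibly the first. If $Y\neq X$,
Lemma \ref{le:saturated} applies to all simple roots except the first;
use (ii) for the complex one. So $Y$ is the preimage of a $K$-stable
divisor in the quadric, which is (Oc).

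\medskip
{\sf Case 2.} The block has type $A$, and either $k<m$, or $M$ fails to
occupy a final segment of positions after some permutation of the
block.

If $k<m$, no two singletons are opposite, so we may assume that they lie
in $A$. Then $M\subseteq A$ after every permutation of the block. The
second row of the table cannot occur, so crossings do not change $N$.
As in Section \ref{ss:B}, we get $M=A$.

If $k=m$, take a vertex where some $a\in M$ is outer to some $b\notin M$.
By \eqref{eq:side}, we may assume $a\in A$ and $b\in B$. If $a'\in
A\setminus M$, crossing $e_{a'}-e_b$ preserves $M$ and violates
\eqref{eq:side}. If $b'\in B\cap M$, so does crossing $e_a-e_{b'}$. Hence
$M=A$. This shows that $M$ is always $A$, $B$ or a final segment. Now
move the elements of $A$ outwards by adjacent transpositions. A step
governed by the second row would exchange one element of $M=A$ for one
of $B$ without changing the positions occupied. The result would be
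none of the three permitted sets, unless $m=2$, when no step is needed.
We arrive at a vertex where $M=A$ and $A$ is outermost.

In both situations, $M=A$, and every opposite pair in the block belongs
to the first row of the table. Lemma \ref{le:saturated} applies to all
simple roots except the $k$th. For the complex root when $k<m$, note
that each plane of type $B_2$ through it is full or defined by a
condition on $V_1$. Thus, $Y$ is defined by a condition on $V_k$. As in
Section \ref{ss:B}, it is (Oa).

\medskip
{\sf Case 3.} The block has type $A$, $k=m$, and $M$ occupies the
positions after the $j$th at all vertices in $S_mx$. Here, $0\le j<m$,
and $j$ is constant by \eqref{eq:dim}. Lemma \ref{le:saturated} applies
to all long simple roots except the $j$th.

Let $Z$ be the image of $Y$ under the map recording $V_m$, and let $d$
be the dimension of the closed orbit through the image of $x$. The
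fixed points of $X$ in the fibre of $x$ form $S_mx$, and at none of them
does $N$ contain a sum $e_a+e_b$. By \eqref{eq:brion}, $\dim Z\le d+m$.

Let $Z^\epsilon$ be the variety of those $V_m$ for which $V^\epsilon$
meets $E_+$ and $E_-$ in dimensions $p$ and $q$. It is a $\PP^m$-bundle
over a closed orbit of dimension $d$. Its dense orbit consists of the
hyperplanes $V_m\subset V^\epsilon$ that contain neither intersection.
For such a hyperplane, $\dim V_m\cap E_+=p-1$ and $\dim V_m^\perp\cap
E_+=p$, which shows that it is not in $Z^{-\epsilon}$.

At any vertex of $S_mx$, an opposite pair containing the innermost index
gives a plane of the form (Od), with some sign $\epsilon$. A general
point of it maps to the dense orbit of $Z^\epsilon$. Hence
$Z=Z^\epsilon$, and all such planes have the same sign. By part (ii) of
Lemma \ref{le:saturated}, $Y$ is saturated for the reflection which
moves $V_m$ inside $V^\epsilon$. So $Y$ is defined by a condition on
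$(V_j,V^\epsilon)$. It contains all flags for which $V_m$ is
$\theta$-stable, and therefore it contains (Od). The sets $N(x)$ agree.
This completes the proof of Theorem \ref{th:main}.\qed

\begin{thebibliography}{99}
\bibitem{BEHJ} Z. Bai, W. Q. Erickson, M. Hunziker and J. Jiang,
Unitarity of highest weight Harish-Chandra modules and smoothness of
Schubert varieties, arXiv:2512.08199.
\bibitem{BB} S. Billey and T. Braden, Lower bounds for Kazhdan-Lusztig
polynomials from patterns, Transform. Groups 8 (2003).
\bibitem{BP} S. Billey and A. Postnikov, Smoothness of Schubert
varieties via patterns in root subsystems, Adv. in Appl. Math. 34 (2005).
\bibitem{brion} M. Brion, Rational smoothness and fixed points of torus
actions, Transform. Groups 4 (1999).
\bibitem{CP} J. B. Carrell, The Bruhat graph of a Coxeter group, a
conjecture of Deodhar, and rational smoothness of Schubert varieties,
Proc. Sympos. Pure Math. 56 (1994).
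\bibitem{CK} J. B. Carrell and J. Kuttler, Smooth points of $T$-stable
varieties in $G/B$ and the Peterson map, Invent. Math. 151 (2003).
\bibitem{CNT} D. Ciubotaru, K. Nishiyama and P. E. Trapa, Regular orbits
of symmetric subgroups on partial flag varieties, arXiv:0903.1039.
\bibitem{hultman} A. Hultman, Criteria for rational smoothness of some
symmetric orbit closures, arXiv:0907.0936.
\bibitem{LV} G. Lusztig and D. A. Vogan, Singularities of closures of
$K$-orbits on flag manifolds, Invent. Math. 71 (1983).
\bibitem{Upq} W. M. McGovern, Closures of $K$-orbits in the flag variety
for $U(p,q)$, arXiv:0905.0127.
\bibitem{SUstar} W. M. McGovern, Closures of $K$-orbits in the flag
variety for $SU^*(2n)$, arXiv:0907.1049.
\bibitem{On} W. M. McGovern, Closures of $O_n$ orbits in the flag
variety for $GL_n$, II, arXiv:2010.07114.
\bibitem{survey} W. M. McGovern, Pattern avoidance and $K$-orbit
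closures, arXiv:2204.10259.
\bibitem{MT} W. M. McGovern and P. E. Trapa, Pattern avoidance and
smoothness of closures for orbits of a symmetric subgroup in the flag
variety, arXiv:0904.4493.
\bibitem{RS} R. W. Richardson and T. A. Springer, The Bruhat order on
symmetric varieties, Geom. Dedicata 35 (1990).
\bibitem{RiS} E. Richmond and W. Slofstra, Billey-Postnikov
decompositions and the fibre bundle structure of Schubert varieties,
Math. Ann. 366 (2016).
\bibitem{ryan} K. M. Ryan, On Schubert varieties in the flag manifold of
$\SL(n,\C)$, Math. Ann. 276 (1987).
\bibitem{SR} S. A. Salamanca-Riba, On the unitary dual of real reductive
Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly
regular case, Duke Math. J. 96 (1999).
\bibitem{springer} T. A. Springer, A combinatorial result on $K$-orbits
on a flag manifold, The Sophus Lie Memorial Conference (Oslo, 1992).
\bibitem{vogan} D. A. Vogan, Unitarizability of certain series of
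representations, Ann. of Math. 120 (1984).
\bibitem{VZ} D. A. Vogan and G. J. Zuckerman, Unitary representations
with nonzero cohomology, Compositio Math. 53 (1984).
\end{thebibliography}

\end{document}
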